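\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\newcommand{\GD}{\Gamma_{\rm D}}
\newcommand{\GN}{\Gamma_{\rm N}}
\newcommand{\gD}{g_{\rm D}}
\newcommand{\gN}{g_{\rm N}}
\newcommand{\q}{\bm{q}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bz}{\bm{\zeta}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\bp}{\bm{\psi}}
\newcommand{\uh}{\tilde u_h}
\newcommand{\xh}{\tilde \xi_h}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\osc}{\mathrm{osc}_{\rm D}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Guaranteed goal-oriented bounds of doubled order for the Poisson problem using local harmonic corrections: application to the hybridizable discontinuous Galerkin method}
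\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard guaranteed bounds for linear outputs of the Poisson problem are built from potential and equilibrated flux reconstructions. Their gap $\Delta_h$ is never smaller than the product of the primal and adjoint energy errors. Starting from the same two Galerkin solutions, and with no further global solve, we obtain constant-free bounds whose gap is at most $C(h/H)^{2\mu}\Delta_h$. Here $h$ is the mesh size, $H$ is the radius of the patches on which the residuals are post-processed, and $\mu>0$ is the smaller of the polynomial degree and a regularity index of the geometry. The result holds in two and three dimensions, on arbitrary shape-regular meshes, with mixed boundary conditions, piecewise constant coefficients and square-integrable loads. When $\mu$ equals the degree, no post-processing of the same range can gain more. We also bound the output error by a sum of products of local indicators plus a computable higher-order remainder. For the hybridizable discontinuous Galerkin (HDG) method of degree $p$ and fixed $H$, the order of the gap rises from $2p+2$ to $4p+2$ for smooth solutions on a square, and from $4/3$ to $8/3$ on a uniformly meshed L-shaped domain.

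\medskip\noindent
\emph{Keywords:} guaranteed bounds for quantities of interest, goal-oriented error estimation, superconvergence, harmonic expansions, hybridizable discontinuous Galerkin method.
\end{abstract}

\section{Introduction}

A simulation is often run in order to learn a single number $s$, the \emph{quantity of interest}, which depends linearly on the solution of a boundary value problem. A certificate for such a simulation is a computable interval known to contain $s$. The length of this interval, the \emph{bound gap}, determines how fine the mesh must be before a given tolerance can be certified.

Two lines of work are relevant here. The first produces guaranteed intervals from the hypercircle identity of Prager and Synge \cite{PS}; see \cite{Lad,AR,MVY,PNDP}. Our starting point is the form given by Par\'es, Nguyen, D\'iez and Peraire \cite[Theorems 1 and 2]{PNDP}, which covers mixed boundary conditions, non-polynomial data and HDG discretizations. Its gap is at least the product of the primal and adjoint energy errors. An enhancement by auxiliary functions is proposed in \cite[Section 3.4]{PNDP}, without a choice of these functions or a rate. Ladev\`eze, Pled and Chamoin \cite{LPC} use Saint-Venant's principle to obtain sharper intervals when the two errors lie in different regions. The pessimism of product bounds remains a concern in recent work \cite{CDLT,Zhang}.

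The second line produces better approximations of $s$, or of its error, without a guarantee. It includes dual weighted residuals \cite{BR}, adjoint correction \cite{PG} and the signed estimates of \cite{Zhang}. Cockburn and Wang \cite{CW} raise the order of the approximation from $2k$ to $4k$ for elements of degree $k$. Their convolution filter requires very smooth solutions and locally translation-invariant meshes.

This paper obtains a doubling of the order for the guaranteed interval itself, with neither of these requirements. The main result, Theorem \ref{th:main}, gives constant-free bounds with gap
\[
\widehat\Delta_h\le C\,(h/H)^{2\mu}\,\Delta_h ,
\]
where $\Delta_h$ is the gap of \cite{PNDP} for \emph{any} choice of fluxes. The exponent $\mu>0$ depends on the degree, the geometry and the coefficient, but not on the data. Patches a fixed number of elements wide therefore reduce the gap by any prescribed factor, and patches of fixed size add $2\mu$ to its order. Theorem \ref{th:sharp} shows that this factor is optimal when $\mu$ equals the degree. We are not aware of earlier guaranteed bounds with such a gain.

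The ingredients have a history. Local Dirichlet problems for the residual go back to Babu\v{s}ka and Rheinboldt \cite{BRh}. Local Neumann problems defined by a partition of unity are used in \cite{CF,PDH}; ours are those of Par\'es, D\'iez and Huerta \cite{PDH}, posed on larger patches. The splitting of an error into a local and a harmonic part appears in \cite{NS,LPC}. Accuracy is gained from the fundamental solution in \cite{Louis}, and from subdomain solves in \cite{XZ}. Our observation is that, on a patch containing many elements, the Dirichlet and Neumann solutions differ by an explicit harmonic function, which Galerkin orthogonality makes small. Only this difference enters the bound gap.

The gain has a price: the midpoint of the new interval involves weakly singular integrals over the patches. As in \cite{PNDP}, integrals are assumed to be evaluated exactly, and we make no claim about operation counts. Theorem \ref{th:local} gives a cheaper bound that needs only finitely many moments of the residuals.

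Section \ref{sec:model} fixes the notation and recalls the bounds to be improved. Section \ref{sec:bounds} states the general results, and Section \ref{sec:hdg} applies them to the HDG method. Section \ref{sec:ex} works out the resulting orders for two benchmarks, and Section \ref{sec:concl} concludes. The proofs are in Appendices \ref{app:A}--\ref{app:E}.

\section{Model problem}\label{sec:model}

Let $\Omega\subset\mathbb R^d$, $d=2$ or $3$, be a bounded Lipschitz polygon or polyhedron. It is divided into finitely many polygons or polyhedra $\Omega_i$, on each of which $\nu$ is a positive constant. The set $\GD\subset\partial\Omega$ is a non-empty finite union of closed segments ($d=2$) or closed polygons ($d=3$), and $\GN=\partial\Omega\setminus\GD$. The primal problem is
\begin{equation}\label{eq:primal}
\q=-\nu\nabla u,\quad \nabla\cdot\q=f\ \text{ in }\Omega,\qquad
u=\gD\ \text{ on }\GD,\qquad \q\cdot\bn=\gN\ \text{ on }\GN,
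\end{equation}
and the quantity of interest is
\[
s=(f^O,u)+\langle \gD^O,\q\cdot\bn\rangle_{\GD}+\langle \gN^O,u\rangle_{\GN}.
\]
We assume that $f,f^O\in\LL^2(\Omega)$, that $\gN,\gN^O\in\LL^2(\GN)$, and that $\gD,\gD^O$ are traces of $\HH^1(\Omega)$ functions. The adjoint solution $(\xi,\bz)$ solves \eqref{eq:primal} with data $f^O$, $\gD^O$ and $-\gN^O$.

Let $V=\{w\in\HH^1(\Omega):w=0\text{ on }\GD\}$. We write $\|\cdot\|_\omega$ for the $\LL^2(\omega)$ norm and set
\begin{gather*}
a_\omega(v,w)=(\nu\nabla v,\nabla w)_\omega,\qquad
\|w\|_{a,\omega}^2=a_\omega(w,w),\qquad
\tn{\bp}_\omega^2=(\nu^{-1}\bp,\bp)_\omega,\\
F(w)=(f,w)-\langle \gN,w\rangle_{\GN},\qquad
F^O(w)=(f^O,w)+\langle \gN^O,w\rangle_{\GN},
\end{gather*}
dropping $\omega$ when $\omega=\Omega$. Then $a(u,\cdot)=F$ and $a(\xi,\cdot)=F^O$ on $V$, and Green's formula gives $s=F^O(u)+F(\xi)-a(u,\xi)$.

\emph{Potential reconstructions} are functions $\uh,\xh\in\HH^1(\Omega)$ equal to $\gD$ and $\gD^O$, respectively, on $\GD$. Their errors $e=u-\uh$ and $\varepsilon=\xi-\xh$ lie in $V$. Their residuals are the computable functionals
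\[
R(w)=F(w)-a(\uh,w)=a(e,w),\qquad R^O(w)=F^O(w)-a(\xh,w)=a(\varepsilon,w)
\]
on $V$. Expanding the expression for $s$ gives the familiar identity
\begin{equation}\label{eq:rep}
s=\tilde s_h+a(e,\varepsilon),\qquad \tilde s_h=F^O(\uh)+F(\xh)-a(\uh,\xh).
\end{equation}

\emph{Equilibrated flux reconstructions} are fields with $(\tilde\q_h,\nabla w)=-F(w)$ and $(\tilde\bz_h,\nabla w)=-F^O(w)$ for all $w\in V$. Theorem 1 of \cite{PNDP} encloses $s$ in an interval of length
\begin{equation}\label{eq:oldgap}
\Delta_h=\tn{\tilde\q_h+\nu\nabla\uh}\;\tn{\tilde\bz_h+\nu\nabla\xh}.
\end{equation}
Since $a(e,w)=-(\tilde\q_h+\nu\nabla\uh,\nabla w)$, and likewise for $\varepsilon$,
\begin{equation}\label{eq:barrier}
\Delta_h\ge\|e\|_a\|\varepsilon\|_a .
\end{equation}

\begin{Remark}
Theorem 2 of \cite{PNDP} allows fluxes that are equilibrated only in the mean. Its gap is $(4\kappa)^{-1}$ times the sum of upper bounds for $\|\varepsilon+\kappa e\|_a^2$ and $\|\varepsilon-\kappa e\|_a^2$, with $\kappa>0$. This is at least $\frac1{2\kappa}\|\varepsilon\|_a^2+\frac\kappa2\|e\|_a^2$, so \eqref{eq:barrier} holds again. In Theorem \ref{th:main}, $\Delta_h$ may denote either gap.
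\end{Remark}

The meshes $\Th$ are conforming, simplicial and shape-regular, and they resolve $\GD$ and the $\Omega_i$. An element $K$ has diameter $h_K$, and $h=\max h_K$. The continuous piecewise polynomials of degree at most $k\ge1$ in $V$ form the space $V_h^k$.

\section{Bounds for the Quantity of Interest from local corrections}\label{sec:bounds}

In this section the potential reconstructions satisfy, for some $k\ge1$,
\begin{equation}\label{eq:orth}
R(w_h)=R^O(w_h)=0\qquad\forall w_h\in V_h^k .
\end{equation}
Conforming Galerkin solutions have this property, and Section \ref{sec:hdg} obtains it for the HDG method by local operations. Arbitrary reconstructions are treated in Remark \ref{rem:nonorth}.

\subsection{Conical patches and their harmonic modes}\label{sec:patches}

Let $x_0\in\overline\Omega$. We call $\omega=\Omega\cap B(x_0,H)$ a \emph{conical patch} if, in a neighborhood of the closed ball, each of the sets $\Omega$, $\GD$ and $\Omega_i$ coincides with a possibly empty cone of apex $x_0$. In two dimensions these patches are discs and circular sectors. Up to translation and scaling, a given geometry has only finitely many of them. Define
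\begin{align*}
V_\omega&=\{w\in\HH^1(\omega):w=0\text{ on }\GD\cap B(x_0,H)\},\\
V^0_\omega&=\{w\in V_\omega:w=0\text{ on }\Omega\cap\partial B(x_0,H)\},\\
Z_\omega&=\{w\in V_\omega:a_\omega(w,y)=0\ \ \forall y\in V_\omega^0\}.
\end{align*}
Extension by zero makes $V^0_\omega$ a subspace of $V$. The functions in $Z_\omega$ are called \emph{harmonic}.

Write points of $\omega$ as $x=x_0+\rho\theta$, with $\theta$ in a subset $\Sigma$ of the unit sphere. Let $\phi_m$ and $\lambda_m\ge0$ be the eigenfunctions and exponents defined by
\[
\int_\Sigma\nu\,\nabla_\theta\phi_m\cdot\nabla_\theta\phi=\lambda_m(\lambda_m+d-2)\int_\Sigma\nu\,\phi_m\phi\quad\forall\phi,
\qquad \int_\Sigma\nu\,\phi_m\phi_n=\delta_{mn},
\]
where $\phi_m,\phi\in\HH^1(\Sigma)$ vanish on the Dirichlet part of $\partial\Sigma$. The \emph{modes}
\begin{equation}\label{eq:modes}
w_m=(\lambda_mH^{d-2})^{-1/2}(\rho/H)^{\lambda_m}\phi_m(\theta),\qquad\lambda_m>0,
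\end{equation}
form an $a_\omega$-orthonormal basis of $Z_\omega$ modulo constants; see Appendix \ref{app:A}. By separation of variables, the Green function of $V^0_\omega$ is
\begin{equation}\label{eq:green}
G_\omega(x,x')=\sum_m\phi_m(\theta)\phi_m(\theta')(\rho\rho')^{\lambda_m}\int_{\max\{\rho,\rho'\}}^H r^{1-d-2\lambda_m}\,dr .
\end{equation}
These objects do not depend on the mesh or on the data.

\begin{Remark}\label{rem:explicit}
For $d=2$ the $\phi_m$ are piecewise trigonometric, and for constant $\nu$ the series \eqref{eq:green} has a closed form. Let
\[
\mathcal G(X,X')=\frac1{2\pi\nu}\log\left|\frac{1-X\overline{X'}}{X-X'}\right|.
\]
On a disc, $G_\omega=\mathcal G(X,X')$ with $X=(\rho/H)\exp(i\theta)$. On a sector of opening $\alpha$ with two Dirichlet or two Neumann sides, $\lambda_m=m\pi/\alpha$ and $G_\omega=\mathcal G(X,X')\mp\mathcal G(X,\overline{X'})$, respectively, with $X=(\rho/H)^{\pi/\alpha}\exp(i\pi\theta/\alpha)$. For $d=3$ the $\phi_m$ are classical special functions, except at vertices of the geometry. There they must in general be approximated; see Remark \ref{rem:inexact}.
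\end{Remark}

We call $t>0$ a \emph{regularity index} if, on every conical patch, every $w\in Z_\omega$ belongs to $\HH^{1+t}(\Omega_i\cap B(x_0,H/2))$ for all $i$. A regularity index always exists. Any $t$ for which $\LL^2$ sources and homogeneous boundary data give piecewise $\HH^{1+t}$ solutions is one. For a rectangular box with constant $\nu$ and a single type of boundary condition on each side, every $t$ is one. These facts are checked in Appendix \ref{app:B}. For $d=2$ we also let $\lambda_*\in(0,\infty]$ be the smallest non-integer exponent among all conical patches, with $\lambda_*=\infty$ if there is none.

We use a finite family of conical patches $\omega_j=\Omega\cap B(x_j,H_j)$, and continuous functions $\chi_j$ that are linear on each element, such that
\begin{equation}\label{eq:cover}
\boxed{\;
\begin{gathered}
\chi_j\ge0,\qquad \textstyle\sum_j\chi_j=1,\qquad \operatorname{supp}\chi_j\subset\overline{B(x_j,H_j/2)},\qquad|\nabla\chi_j|\le C_\chi/H_j,\\
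\text{no point lies in more than $M$ patches},\qquad h\le H:=\min\nolimits_jH_j .
\end{gathered}\;}
\end{equation}
The spaces, modes, exponents and Green function of $\omega_j$ are denoted by $V_j$, $V_j^0$, $Z_j$, $w_{jm}$, $\lambda_{jm}$ and $G_j$.

Such families exist for all sufficiently small $H$ and $h/H$, with $M$, $C_\chi$ and $\max H_j/H$ bounded independently of $h$ and $H$. Indeed, place centers first at the vertices of the geometry, then along its edges and faces, and then in the interior. Reduce the radius by a fixed factor at each stage, and space the centers so that the balls $B(x_j,H_j/4)$ cover $\overline\Omega$. Then divide the functions $\max\{0,H_j/3-|x-x_j|\}$ by their sum and interpolate linearly on $\Th$.

From now on $C$ and $c$ denote positive constants that may depend on the geometry, $\nu$, the shape regularity, $k$, $t$, $M$ and $C_\chi$. They never depend on $h$, $H$, the data or the reconstructions.

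\subsection{Bounds from Dirichlet and harmonic corrections}

On each patch we define a \emph{Dirichlet correction} $v_j\in V_j^0$ and a \emph{harmonic correction} $z_j\in Z_j$ by
\begin{equation}\label{eq:corr}
a(v_j,w)=R(\chi_jw)\quad\forall w\in V_j^0,\qquad\qquad z_j=\sum_{\lambda_{jm}>0}R(\chi_jw_{jm})\,w_{jm}.
\end{equation}
No linear system is needed for $v_j$, because $v_j(x)=R(\chi_jG_j(x,\cdot))$, with $R$ applied term by term in \eqref{eq:green}. Put
\[
v=\sum_jv_j,\qquad\bs=\sum_j\mathbf 1_{\omega_j}\nu\nabla z_j,
\]
and define $v_j^O$, $z_j^O$, $v^O$ and $\bs^O$ in the same way from $R^O$. The new approximation of $s$ and the new bound gap are
\begin{equation}\label{eq:new}
\widehat s_h=\tilde s_h+R(v^O)+(\bs^O,\nabla v)+\tfrac12(\nu^{-1}\bs,\bs^O),\qquad
\widehat\Delta_h=\tn{\bs}\;\tn{\bs^O}.
\end{equation}

\begin{Theorem}\label{th:main}
Let $\uh$ and $\xh$ be potential reconstructions satisfying \eqref{eq:orth}, and let \eqref{eq:cover} hold. Then
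\begin{equation}\label{eq:enclosure}
\widehat s_h-\tfrac12\widehat\Delta_h\;\le\;s\;\le\;\widehat s_h+\tfrac12\widehat\Delta_h .
\end{equation}
Moreover, let $\mu=\min\{k,t\}$, where $t$ is a regularity index; if $d=2$ one may also take $t=\lambda_*$. Then, whichever fluxes are used to compute $\Delta_h$,
\begin{equation}\label{eq:gain}
\widehat\Delta_h\;\le\;C\Big(\frac hH\Big)^{2\mu}\|e\|_a\|\varepsilon\|_a\;\le\;C\Big(\frac hH\Big)^{2\mu}\Delta_h .
\end{equation}
\end{Theorem}

The enclosure \eqref{eq:enclosure} is proved in Appendix \ref{app:A}. It is the hypercircle inequality for the corrected potential $\uh+v$, the flux $-\nu\nabla(\uh+v)-\bs$, and their adjoint counterparts. These fluxes are exactly equilibrated for all admissible data, so no oscillation terms appear. The improvement over \cite{PNDP} is the estimate \eqref{eq:gain}, which is proved in Appendix \ref{app:B}. Neither $C$ nor $\mu$ has to be known to compute the bounds.

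If the patches are fixed and both energy errors are $O(h^\mu)$, then their product is $O(h^{2\mu})$, whereas $\widehat\Delta_h=O(h^{4\mu})$. On coarse meshes the two intervals can be intersected, so that nothing is lost.

\begin{Remark}\label{rem:nonorth}
The bounds of \cite{PNDP} do not assume \eqref{eq:orth}. Given arbitrary potential reconstructions, add to $\uh$ the function $e_h\in V_h^k$ with $a(e_h,\cdot)=R$ on $V_h^k$, and treat $\xh$ likewise. This requires one conforming system with two right-hand sides. It enforces \eqref{eq:orth} and does not increase the energy errors. By \eqref{eq:barrier}, estimate \eqref{eq:gain} then holds with the gap $\Delta_h$ of the \emph{original} reconstructions.
\end{Remark}

\begin{Remark}\label{rem:graded}
In two dimensions, mesh grading removes the restriction by $\lambda_*$. Suppose that, for some $\delta<\lambda_*/k$ and every corner $x_c$ of the geometry,
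\[
\min\{1,h_K/|x-x_c|\}\le Ch\,|x-x_c|^{-\delta}\qquad\forall x\in K,\ K\in\Th .
\]
The usual graded meshes with $O(h^{-2})$ elements satisfy this. For fixed patches, the factor in \eqref{eq:gain} is then $O(h^{2k})$; see Appendix \ref{app:B}.
\end{Remark}

\begin{Remark}\label{rem:inexact}
The local problems may be solved approximately. Take any $v_j'\in V_j^0$ and any field $\bm r_j$ with $(\bm r_j,\nabla w)_{\omega_j}=R(\chi_jw)$ for all $w\in V_j$. Replace $v_j$ by $v_j'$ and $\nu\nabla z_j$ by $\bm r_j-\nu\nabla v_j'$. The proof of \eqref{eq:enclosure} is unchanged. By \eqref{eq:neumann} below and orthogonality,
\[
\tn{\bm r_j-\nu\nabla v_j'}_{\omega_j}^2=\|z_j\|_{a,\omega_j}^2+\|v_j-v_j'\|_a^2+\tn{\bm r_j-\nu\nabla(v_j+z_j)}_{\omega_j}^2 .
\]
Thus local approximation errors affect the size of the gap, but not the guarantee.
\end{Remark}

\subsection{Optimality of the gain}

We say that an approximation $s_h^\sharp$ of $s$ has \emph{range} $L$ if $s_h^\sharp=\tilde s_h$ whenever the supports of $R$ and $R^O$ are more than $L$ apart. Nothing is assumed about how $s_h^\sharp$ is computed. The functions $v$ and $\bs$ vanish beyond the distance $\frac32\max H_j$ from the support of $R$, and similarly for the adjoint problem. Hence $\widehat s_h$ has range $3\max H_j$.

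\begin{Theorem}\label{th:sharp}
Consider a quasi-uniform family of meshes, and let $k\ge1$. There are constants $c,L_0>0$ with the following property. Whenever $L\le L_0$ and $h\le cL$, there exist smooth data, potential reconstructions satisfying \eqref{eq:orth}, and equilibrated fluxes, such that every approximation of range $L$ satisfies
\[
|s-s_h^\sharp|\ge c\Big(\frac hL\Big)^{2k}\Delta_h>0,
\]
with $\Delta_h$ given by \eqref{eq:oldgap}.
\end{Theorem}

The proof is in Appendix \ref{app:C}. Any guaranteed interval containing $s_h^\sharp$ is at least this long. Consequently, when $\mu=k$ and the radii $H_j$ are comparable, the factor in \eqref{eq:gain} is the best possible for its range, up to a constant.

\subsection{Bounds from local indicators and finitely many moments}

If the Dirichlet corrections are estimated instead of computed, the result is a bound centered at $\tilde s_h$ that uses no Green functions. Let $\eta_j$ and $\eta_j^O$ be numbers such that
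\begin{equation}\label{eq:eta}
|R(w)|\le\eta_j\|w\|_a,\qquad|R^O(w)|\le\eta_j^O\|w\|_a\qquad\forall w\in V_j^0 .
\end{equation}
For instance, $\eta_j=\tn{\tilde\q_h+\nu\nabla\uh}_{\omega_j}$ is admissible for any equilibrated flux. For $\Lambda\ge1$ and $c_\chi=1+C_\chi/2$, set
\[
\beta_j^2=\sum_{0<\lambda_{jm}<\Lambda}R(\chi_jw_{jm})^2+c_\chi^2\,4^{-\Lambda}\eta_j^2,\qquad\beta^2=\sum_j\beta_j^2 .
\]
Define $\beta_j^O$ and $\beta^O$ likewise, and write $i\sim j$ if $\omega_i\cap\omega_j\ne\emptyset$.

\begin{Theorem}\label{th:local}
Under the assumptions of Theorem \ref{th:main},
\begin{equation}\label{eq:local}
|s-\tilde s_h|\le c_\chi\sum_j\eta_j\Big(\eta_j^O+\sum_{i\sim j}\beta_i^O\Big)+M\beta\beta^O .
\end{equation}
If $2^{-\Lambda}\le(h/H)^\mu$, then $\beta_j\le C(h/H)^\mu\eta_j$ and $\beta_j^O\le C(h/H)^\mu\eta_j^O$.
\end{Theorem}

The proof is in Appendix \ref{app:D}. In \eqref{eq:oldgap}, every local primal error is multiplied by every local adjoint error. In \eqref{eq:local}, errors on disjoint patches interact only through the last term, which carries the factor $(h/H)^{2\mu}$. The cut-off $\Lambda$ need only grow like $\log(H/h)$.

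\section{Bounds for the Quantity of Interest from HDG approximations}\label{sec:hdg}

We now construct reconstructions satisfying \eqref{eq:orth} from HDG solutions of degree $p\ge1$. The formulas are written for the primal problem. For the adjoint problem one uses the data $f^O$, $\gD^O$ and $-\gN^O$.

\subsection{The HDG approximation}

Let $\Pi_K^l$ and $\Pi_\gamma^l$ be the $\LL^2$ projections onto $\PP^l$ on an element $K$ and on a facet $\gamma$, with $\PP^{-1}=\{0\}$. The HDG solution \cite{NPC,PNDP} consists of piecewise polynomials $u_h$ and $\q_h$ of degree $p$, together with single-valued numerical traces $\widehat u_h$ and $\widehat\q_h$ of degree $p$. On each element,
\begin{align}
(\nu^{-1}\q_h,\bp)_K-(u_h,\nabla\cdot\bp)_K+\langle\widehat u_h,\bp\cdot\bn\rangle_{\partial K}&=0&&\forall\bp\in[\PP^p(K)]^d,\label{eq:hdg1}\\
-(\q_h,\nabla w)_K+\langle\widehat\q_h\cdot\bn,w\rangle_{\partial K}&=(f,w)_K&&\forall w\in\PP^p(K).\label{eq:hdg2}
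\end{align}
Here $\widehat\q_h\cdot\bn=\q_h\cdot\bn+\tau(u_h-\widehat u_h)$ with $\tau>0$. The boundary conditions are $\widehat u_h=\Pi_\gamma^p\gD$ on $\GD$ and $\widehat\q_h\cdot\bn=\Pi_\gamma^p\gN$ on $\GN$.

\subsection{Moment-preserving potential reconstruction}\label{sec:rec}

Nodal averaging, as used in \cite{PNDP}, does not give \eqref{eq:orth}. We restore the missing moments with bubble functions, following the smoothing operators of Veeser and Zanotti \cite{VZ}. Assume that $\gD$ has an extension $g\in\HH^1(\Omega)\cap\mathcal C(\overline\Omega)$. Let $I_h$ be Lagrange interpolation of degree $p+1$.

\begin{enumerate}
\item Compute the usual post-processed potential $u_h^*|_K\in\PP^{p+1}(K)$ from
\[
(\q_h+\nu\nabla u_h^*,\nabla w)_K=0\quad\forall w\in\PP^{p+1}(K),\qquad(u_h^*-u_h,1)_K=0 .
\]
\item Average $u_h^*$ at the Lagrange nodes, assign the values of $\gD$ at the nodes on $\GD$, and add $g-I_hg$. Call the result $u_h^c$.
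\item Set $\uh=u_h^c+b_h$, where $b_h\in V$ is chosen so that, for all facets and elements,
\begin{equation}\label{eq:moments}
\Pi_\gamma^{p-1}(\uh-\widehat u_h)=0,\qquad\Pi_K^{p-2}(\uh-u_h)=0 .
\end{equation}
\end{enumerate}

The function $b_h$ is a sum of facet terms and element terms. The term for a facet $\gamma$ is the product of the hat functions of its vertices, multiplied by a homogeneous polynomial of degree $p-1$ in these hat functions. It vanishes on all other facets, and the first condition in \eqref{eq:moments} determines it uniquely. It is zero if $\gamma\subset\GD$. The term for an element $K$ is its interior bubble times a polynomial of degree $p-2$, and the second condition then determines it.

The Dirichlet data enter the estimates through
\[
\osc^2=\sum_K\big(\|\nabla(g-I_hg)\|_K^2+h_K^{-2}\|g-I_hg\|_K^2\big)
\]
and its adjoint counterpart $\osc^O$. We have $\osc=0$ if $g=0$, and $\osc=O(h^{p+1})$ if $g\in\HH^{p+2}(\Omega)$.

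\begin{Theorem}\label{th:hdg}
The reconstructions above satisfy \eqref{eq:orth} with $k=p$. If \eqref{eq:cover} holds, then the bounds \eqref{eq:enclosure} are valid, and with $t$ as in Theorem \ref{th:main},
\begin{equation}\label{eq:hdggap}
\widehat\Delta_h\le C\Big(\frac hH\Big)^{2\min\{p,t\}}\big(\tn{\q-\q_h}+\osc\big)\big(\tn{\bz-\bz_h}+\osc^O\big).
\end{equation}
The constant does not depend on $\tau$.
\end{Theorem}

The proof is in Appendix \ref{app:E}. Figure \ref{fig:box} collects the steps.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{.92\textwidth}
\begin{itemize}
\item[0.] Solve the primal and adjoint problems by the HDG method.
\item[1.] Build $\uh$ and $\xh$ as in Section \ref{sec:rec}, and evaluate $\tilde s_h$ from \eqref{eq:rep}.
\item[2.] Choose patches and functions $\chi_j$ satisfying \eqref{eq:cover}.
\item[3.] On each patch, evaluate $v_j$, $z_j$, $v_j^O$ and $z_j^O$ from \eqref{eq:corr}.
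\item[4.] Evaluate \eqref{eq:new} and return the bounds $\widehat s_h\pm\widehat\Delta_h/2$.
\end{itemize}
\end{minipage}}
\caption{Higher-order output bounds from the HDG solutions.}\label{fig:box}
\end{figure}

\section{Examples}\label{sec:ex}

We apply the theorems to the benchmarks of \cite[Section 5]{PNDP}, where $\nu=1$, $\tau=1$ and $\GD=\partial\Omega$. The meshes are refined uniformly and the patches are fixed. The orders below are deduced from the estimates; no numerical experiments are reported. In the two non-smooth cases we take as given the flux convergence rates used in \cite{PNDP}.

\subsection{Example 1 - Unit square}

Let $\Omega=(0,1)^2$ and $u=\sin(\pi x)\sin(\pi y)$. All exponents are integers, so $\lambda_*=\infty$.

For the weighted flux through the side $x=1$, the adjoint solution is smooth, and $\gD^O$ has the smooth extension $\frac\pi2x\sin(\pi y)$. Both flux errors are $O(h^{p+1})$ by \cite{CGS}. Theorem \ref{th:hdg} gives $\widehat\Delta_h=O(h^{4p+2})$.

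For the mean value of $u$, the adjoint flux converges only with order $2$. The gain $h^{2p}$ is unaffected, since it does not depend on the data. The resulting order is $3p+3$.

\subsection{Example 2 - Re-entrant corner}

On the L-shaped domain, the exponents at the re-entrant corner are $2m/3$, so $\lambda_*=2/3$. For $f=f^O=1$, both flux errors have order $2/3$ whatever the value of $p$. Raising the degree therefore does not improve the order $4/3$ of $\Delta_h$. Theorem \ref{th:hdg} gives the order $8/3$ on the same meshes, already for $p=1$.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}
\hline
Output & Bounds of \cite{PNDP} & Theorem \ref{th:hdg} & Remark \ref{rem:nonorth}, $k=p+1$\\
\hline
Square, boundary flux & $2p+2$ & $4p+2$ & $4p+4$\\
Square, mean value & $p+3$ & $3p+3$ & $3p+5$\\
L-shaped domain, energy & $4/3$ & $8/3$ & $8/3$\\
\hline
\end{tabular}
\caption{Order in $h$ of the bound gap. Only the last column uses a global system in addition to the two HDG problems.}
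\end{table}

\section{Concluding remarks}\label{sec:concl}

The product of the two energy errors does not limit the accuracy that can be certified from a pair of Galerkin solutions. Post-processing the residuals over a distance $H$ reduces the guaranteed gap by the factor $C(h/H)^{2\mu}$, on any shape-regular mesh and for rough data. For HDG solutions, the only extra preparation is a local bubble correction.

Optimality of the factor has been proved when $\mu=k$. We have not addressed it when singularities force $\mu<k$. The dependence of the constants on the degree and on the contrast of $\nu$, and the fast evaluation of the patch integrals with controlled quadrature error, also remain to be studied.

\appendix

\section{Guaranteed bounds -- proof of equation \eqref{eq:enclosure}}\label{app:A}

We first verify that the modes \eqref{eq:modes} form a basis. For $w\in V_\omega$, put $w^{(m)}(\rho)=\int_\Sigma\nu\,\phi_m\,w(x_0+\rho\theta)\,d\theta$. If $w$ vanishes near $x_0$, then polar coordinates and the eigenvalue equation give, with $\lambda=\lambda_m>0$,
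\begin{align*}
a_\omega(\rho^\lambda\phi_m,w)
&=\int_0^H\Big(\lambda\rho^{\lambda+d-2}\,\frac{dw^{(m)}}{d\rho}+\lambda(\lambda+d-2)\rho^{\lambda+d-3}\,w^{(m)}\Big)d\rho\\
&=\lambda H^{\lambda+d-2}\,w^{(m)}(H).
\end{align*}
Such functions are dense in $V_\omega$, because a point has zero capacity when $d\ge2$. Hence
\[
a_\omega(w_m,w)=(\lambda_mH^{d-2})^{1/2}\,w^{(m)}(H)\qquad\forall w\in V_\omega .
\]
It follows that the $w_m$ belong to $Z_\omega$ and are orthonormal. Suppose that $w\in Z_\omega$ is orthogonal to all of them. Then its trace on $\Omega\cap\partial B(x_0,H)$ is a constant $c_0$, which is zero unless $V_\omega$ contains the constants. Thus $w-c_0\in Z_\omega\cap V_\omega^0=\{0\}$, which proves completeness.

Now consider the functional $w\mapsto R(\chi_jw)$ on $V_j$. It is bounded in the $\HH^1(\omega_j)$ norm. If $V_j$ contains the constants, then $B(x_j,H_j)$ does not meet $\GD$. In that case $\chi_j\in V_h^1$, and $R(\chi_j)=0$ by \eqref{eq:orth}. By the Poincar\'e or Friedrichs inequality, the functional is therefore bounded with respect to $\|\cdot\|_{a,\omega_j}$ in all cases.

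The decomposition $V_j=V_j^0\oplus Z_j$ is $a_{\omega_j}$-orthogonal. By \eqref{eq:corr}, $v_j$ and $z_j$ represent the functional on the two summands. In particular the series for $z_j$ converges, and $v_j+z_j$ solves the local Neumann problem
\begin{equation}\label{eq:neumann}
a_{\omega_j}(v_j+z_j,w)=R(\chi_jw)\qquad\forall w\in V_j .
\end{equation}
Apply this to the restrictions of a function $w\in V$ and sum over $j$. Since $\sum_j\chi_j=1$,
\begin{equation}\label{eq:equil}
a(e-v,w)=(\bs,\nabla w),\qquad a(\varepsilon-v^O,w)=(\bs^O,\nabla w)\qquad\forall w\in V,
\end{equation}
the second identity being obtained in the same way. Taking $w=e-v$ in the first gives
\begin{equation}\label{eq:circle}
\|e-v\|_a\le\tn{\bs},\qquad\tn{2\nu\nabla(e-v)-\bs}=\tn{\bs}.
\end{equation}
Taking $w=e$ in the second and using \eqref{eq:rep} gives
\begin{equation}\label{eq:split}
s-\tilde s_h=a(e,\varepsilon)=R(v^O)+(\bs^O,\nabla v)+(\bs^O,\nabla(e-v)).
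\end{equation}
Comparison with \eqref{eq:new} shows that
\[
s-\widehat s_h=\tfrac12\big(\nu^{-1}\bs^O,\;2\nu\nabla(e-v)-\bs\big).
\]
The Cauchy--Schwarz inequality and \eqref{eq:circle} yield $|s-\widehat s_h|\le\frac12\widehat\Delta_h$. \qed

\section{Size of the bound gap -- proof of equation \eqref{eq:gain}}\label{app:B}

The estimate rests on the following approximation property.

\begin{Lemma}\label{lem:approx}
For every $w\in Z_j$ there is $w_h\in V_h^k\cap V_j^0$ such that
\[
\|\chi_jw-w_h\|_a\le C(h/H)^\mu\|w\|_{a,\omega_j}.
\]
\end{Lemma}

\begin{proof}
The statement is invariant under translation and scaling, so assume that $x_j=0$, $H_j=1$ and $\|w\|_{a,\omega_j}=1$. Let $\bar h\le1$ be the value of $h/H$. Let $\mathcal T_j$ be the set of elements on which $\chi_j$ is not identically zero. These elements lie in $\{\rho\le1/2\}$, and after scaling they satisfy $h_K\le\bar h$. For $l\ge0$ put
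\[
E_K^l(y)=\min_{P\in\PP^l(K)}\|\nabla(y-P)\|_K .
\]

\emph{Step 1: reduction to single elements.} We use the interpolant $\Pi$ of Veeser \cite[Section 3]{Vee}. At a Lagrange node interior to an element, $\Pi y$ takes the value of the minimizer in $E_K^k(y)$ that has the same mean as $y$. At any other node, it takes the value of a Scott--Zhang functional on a freely chosen facet containing the node. The local decoupling theorem of \cite[Section 3.3]{Vee} states that, for $y\in\HH^1(\Omega)$,
\[
\|\nabla(y-\Pi y)\|_K^2\le C\sum_{K'\cap K\ne\emptyset}E_{K'}^k(y)^2,
\]
provided that the elements around each node are connected through facets. This holds because $\Omega$ is Lipschitz.

Take $y=\chi_jw$, extended by zero. For a node on $\GD$, choose a facet in $\GD$. For any other node on the boundary of an element outside $\mathcal T_j$, choose a facet of that element. Then $w_h=\Pi y$ vanishes on $\GD$ and on all elements outside $\mathcal T_j$. Hence $w_h\in V_h^k\cap V_j^0$, and
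\[
\|\chi_jw-w_h\|_a^2\le C\sum_{K\in\mathcal T_j}E_K^k(\chi_jw)^2 .
\]

\emph{Step 2: removal of $\chi_j$.} Let $\bar\chi\in[0,1]$ be the mean of $\chi_j$ on $K$. Let $P\in\PP^{k-1}(K)$ attain $E_K^{k-1}(w)$ and have the same mean as $w$. Write
\[
\chi_jw=\bar\chi w+(\chi_j-\bar\chi)P+(\chi_j-\bar\chi)(w-P).
\]
The second term lies in $\PP^k(K)$. By \eqref{eq:cover} and the Poincar\'e inequality, the gradient of the third has norm at most $Ch_KE_K^{k-1}(w)$. Therefore
\begin{equation}\label{eq:S}
\|\chi_jw-w_h\|_a^2\le CS,\qquad S=\sum_{K\in\mathcal T_j}\big(E_K^k(w)^2+h_K^2E_K^{k-1}(w)^2\big).
\end{equation}
It remains to show that $S\le C\bar h^{2\mu}$.

\emph{Step 3: $t$ is a regularity index.} By the closed graph theorem and the Poincar\'e inequality,
\[
\|\nabla w\|_{\HH^t(\Omega_i\cap B(0,1/2))}\le C\qquad\text{for all }i .
\]
The constant is uniform because there are only finitely many scaled patches. The Bramble--Hilbert lemma in its fractional form \cite{DS} gives
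\[
E_K^l(w)\le Ch_K^{\min\{l,t\}}\|\nabla w\|_{\HH^t(K)} .
\]
Squares of Sobolev--Slobodeckij norms over disjoint elements add up to at most the square of the norm over a set containing them. Since $1+\min\{k-1,t\}\ge\mu$, we obtain $S\le C\bar h^{2\mu}$.

\emph{Step 4: $d=2$ and $t=\lambda_*$.} Up to a constant, which does not affect $S$, we have $w=\sum_{m\ge1}c_mw_m$ with $\sum c_m^2=1$. Here the positive exponents are numbered in increasing order. The min--max principle, comparing with $\nu=1$, gives $\lambda_m\ge cm$.

On each angular interval $I$ occupied by a subdomain, $\phi_m=A\cos\lambda_m\theta+B\sin\lambda_m\theta$. The Gram matrix of these two functions on $I$ has smallest eigenvalue
\[
\tfrac12\big(|I|-|\sin(\lambda_m|I|)|/\lambda_m\big)\ge c .
\]
The normalization of $\phi_m$ therefore gives $|A|+|B|\le C$. Consequently, on each such sector and for $1\le n\le k+1$,
\[
|D^nw_m|\le C(1+\lambda_m)^n\rho^{\lambda_m-n}.
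\]
If $\lambda_m$ is an integer, then $w_m$ is a polynomial on each sector, so $D^nw_m=0$ for $n>\lambda_m$. Split $w=w'+w''$ into the terms with integer and non-integer exponents. Summing the series for $\rho\le1/2$ gives
\[
|D^nw'|\le C,\qquad|D^nw''|\le C\rho^{\lambda_*-n}\qquad(1\le n\le k+1).
\]
By the Bramble--Hilbert lemma, $w'$ contributes at most $C\bar h^{2k}$ to $S$. This finishes the proof if $w''=0$, in particular if $\lambda_*=\infty$.

Otherwise, for $l\in\{k-1,k\}$,
\[
E_K^l(w'')^2\le C\int_K\min\{1,h_K/\rho\}^{2l}\rho^{2\lambda_*-2}\,dx .
\]
If $\operatorname{dist}(0,K)\ge h_K$, this is the Bramble--Hilbert lemma. If not, then $\rho\le2h_K$ on $K$, and it follows from $E_K^l(w'')\le\|\nabla w''\|_K$. Since $h_K\le\min\{1,h_K/\rho\}$, we conclude that
\begin{equation}\label{eq:weighted}
S\le C\bar h^{2k}+C\sum_{K\in\mathcal T_j}\int_K\min\{1,h_K/\rho\}^{2k}\rho^{2\lambda_*-2}\,dx .
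\end{equation}
The sum is at most
\[
C\int_0^1\min\{1,\bar h/\rho\}^{2k}\rho^{2\lambda_*-1}\,d\rho\le C\bar h^{2\min\{k,\lambda_*\}}.
\]
No logarithm appears, because $\lambda_*$ is not an integer.
\end{proof}

To prove \eqref{eq:gain}, apply the lemma to $w=z_j$, and let $\eta_j$ satisfy \eqref{eq:eta}. Since $\chi_jz_j-w_h\in V_j^0$, equations \eqref{eq:neumann} and \eqref{eq:orth} give
\[
\|z_j\|_{a,\omega_j}^2=R(\chi_jz_j)=R(\chi_jz_j-w_h)\le C(h/H)^\mu\,\eta_j\,\|z_j\|_{a,\omega_j}.
\]
That is,
\begin{equation}\label{eq:zj}
\|z_j\|_{a,\omega_j}\le C(h/H)^\mu\,\eta_j .
\end{equation}
The choice $\eta_j=\|e\|_{a,\omega_j}$ is admissible. Using the finite overlap twice, we find
\begin{equation}\label{eq:sigma}
\tn{\bs}^2\le M\sum_j\|z_j\|_{a,\omega_j}^2\le CM^2(h/H)^{2\mu}\|e\|_a^2 .
\end{equation}
The same holds for $\bs^O$ and $\varepsilon$. Together with \eqref{eq:barrier}, this proves \eqref{eq:gain}. \qed

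\paragraph{Graded meshes.} Non-integer exponents occur only on patches centered at corners. Under the hypothesis of Remark \ref{rem:graded}, the sum in \eqref{eq:weighted} is at most a multiple of $h^{2k}\int_0^1\rho^{2\lambda_*-1-2k\delta}\,d\rho$. The integral is finite because $\delta<\lambda_*/k$, which proves the remark.

\paragraph{Existence of a regularity index.} Let $w\in Z_\omega$. Let $\vartheta$ be a smooth radial function with compact support in $B(x_0,H)$ that equals one on $B(x_0,H/2)$. For $y\in V$ we have $a_\omega(w,\vartheta y)=0$, and so
\[
a(\vartheta w,y)=(\nu w\nabla\vartheta,\nabla y)-(\nu\nabla w\cdot\nabla\vartheta,y).
\]
The radial field $\nabla\vartheta$ is tangent to the boundary and to the interfaces of the cone. Integration by parts therefore produces no surface terms. Thus $\vartheta w$ solves \eqref{eq:primal} with homogeneous boundary data and the source $-\nu(2\nabla\vartheta\cdot\nabla w+w\Delta\vartheta)\in\LL^2(\Omega)$. If such solutions are piecewise $\HH^{1+t}$, then $t$ is a regularity index.

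By the main result of \cite{HMW}, they lie in $\HH^{1+t}(\Omega)$ for some $t>0$ whenever $\Omega$ is Lipschitz, $\GD$ is a closed $(d-1)$-set, and the elliptic coefficient is a multiplier on $\HH^\epsilon(\Omega)$ for some $\epsilon\in(0,1/2)$. Our $\GD$ and our piecewise constant $\nu$ satisfy these conditions.

Finally, in the case of the box described in Section \ref{sec:patches}, odd and even reflections extend $w$ to a harmonic function on the whole ball. Hence every $t$ is a regularity index.

\section{Lower bound for local post-processing -- proof of Theorem \ref{th:sharp}}\label{app:C}

Constants in this proof may also depend on the quasi-uniformity. Fix a point $x_0$ inside a subdomain on which $\nu=\nu_0$, and let $\Phi$ be the fundamental solution of $-\Delta$. Near $(x_0,x_0)$, the Green function of \eqref{eq:primal} has the form
\[
G(x,y)=\nu_0^{-1}\Phi(x-y)+G_0(x,y)
\]
with $G_0$ smooth. To see this, let $\vartheta$ be a cut-off supported in the subdomain and equal to one near $x_0$. Then $G(\cdot,y)-\nu_0^{-1}\vartheta\Phi(\cdot-y)$ solves \eqref{eq:primal} with a source that vanishes near $x_0$ and depends smoothly on $y$.

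Let $\bm e_1$ be the first coordinate vector and $\partial_1$ the corresponding derivative. The function $\partial_1^{2k+2}\Phi$ is homogeneous of degree $-d-2k$. It does not vanish on the first axis, where $\Phi$ is a multiple of $\log|x|$ or of $1/|x|$. Hence there are $c_0\in(0,1/2)$ and $L_0>0$ such that the following holds for $L\le L_0$. On $A^O\times A$, where
\[
A=B(x_0-L\bm e_1,c_0L),\qquad A^O=B(x_0+L\bm e_1,c_0L),
\]
the kernel $\mathcal K=\partial_{x_1}^{k+1}\partial_{y_1}^{k+1}G$ has constant sign and satisfies $|\mathcal K|\ge cL^{-d-2k}$. The two balls are more than $L$ apart. If $h\le c_0L/4$, the numbers $N$ and $N^O$ of elements contained in them are at least $c(L/h)^d$.

For each such element $K$, let $\varphi_K\ge0$ be a scaled copy of a fixed smooth bump, with integral one and with support inside the inscribed ball of $K$. Take zero boundary data and
\[
f=\sum_{K\subset A}\partial_1^{k+1}\varphi_K,\qquad\tilde\q_h=\sum_{K\subset A}(\partial_1^k\varphi_K)\,\bm e_1,\qquad\uh=0 .
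\]
Define $f^O$, $\tilde\bz_h$ and $\xh=0$ in the same way from $A^O$.

The fluxes are equilibrated. Integration by parts shows that $f$ and $f^O$ are orthogonal to all piecewise polynomials of degree $k$, so \eqref{eq:orth} holds. The residuals are supported in $A$ and $A^O$. Therefore every approximation of range $L$ satisfies $s_h^\sharp=\tilde s_h=0$. On the other hand,
\[
|s|=\Big|\sum_{K'\subset A^O}\sum_{K\subset A}\iint\mathcal K(x,y)\,\varphi_{K'}(x)\varphi_K(y)\,dx\,dy\Big|\ge cNN^OL^{-d-2k}.
\]
By quasi-uniformity, $\|\partial_1^k\varphi_K\|_K^2\le Ch^{-d-2k}$. Thus $0<\Delta_h\le C(NN^O)^{1/2}h^{-d-2k}$, and
\[
\frac{|s-s_h^\sharp|}{\Delta_h}\ge c\,(NN^O)^{1/2}\Big(\frac hL\Big)^{d+2k}\ge c\Big(\frac hL\Big)^{2k}.
\]
This proves the theorem. \qed

\section{Localized bounds -- proof of Theorem \ref{th:local}}\label{app:D}

The first Dirichlet eigenvalue of the unit ball exceeds $4$ for $d=2$ and $3$. Apply the corresponding radial inequality along each ray from $x_j$, on which $\nu$ is constant. This gives $\|\nu^{1/2}w\|_{\omega_j}\le\frac12H_j\|w\|_a$ for $w\in V_j^0$. By \eqref{eq:cover}, it follows that $\|\chi_jw\|_a\le c_\chi\|w\|_a$. Taking $w=v_j$ in \eqref{eq:corr} and using \eqref{eq:eta}, we get
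\begin{equation}\label{eq:vj}
\|v_j\|_a\le c_\chi\eta_j,\qquad\|v_j^O\|_a\le c_\chi\eta_j^O .
\end{equation}

Next, let $y$ be the part of the series for $z_j$ with $\lambda_{jm}\ge\Lambda$. On $\omega'=\Omega\cap B(x_j,H_j/2)$, the modes are orthogonal both in energy and in the $\nu$-weighted $\LL^2$ product. For $\lambda=\lambda_{jm}\ge\Lambda\ge1$, direct integration gives
\[
\|w_{jm}\|_{a,\omega'}^2=2^{-(2\lambda+d-2)}\le4^{-\Lambda},\qquad
\|\nu^{1/2}w_{jm}\|_{\omega'}^2=\frac{H_j^2\,2^{-(2\lambda+d)}}{\lambda(2\lambda+d)}\le\frac{H_j^2}4\,4^{-\Lambda}.
\]
Hence $\|\chi_jy\|_a\le c_\chi2^{-\Lambda}\|y\|_{a,\omega_j}$. Since $\|y\|_{a,\omega_j}^2=R(\chi_jy)$, it follows that $\|y\|_{a,\omega_j}\le c_\chi2^{-\Lambda}\eta_j$. By Parseval's identity, and likewise for the adjoint problem,
\begin{equation}\label{eq:beta}
\|z_j\|_{a,\omega_j}\le\beta_j,\qquad\|z_j^O\|_{a,\omega_j}\le\beta_j^O .
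\end{equation}

We now bound the three terms of \eqref{eq:split}. By \eqref{eq:eta}, \eqref{eq:vj} and \eqref{eq:beta},
\[
|R(v^O)|\le c_\chi\sum_j\eta_j\eta_j^O,\qquad
|(\bs^O,\nabla v)|\le\sum_j\sum_{i\sim j}|a_{\omega_i}(z_i^O,v_j)|\le c_\chi\sum_j\eta_j\sum_{i\sim j}\beta_i^O .
\]
By \eqref{eq:circle}, the first inequality in \eqref{eq:sigma}, and \eqref{eq:beta},
\[
|(\bs^O,\nabla(e-v))|\le\tn{\bs}\,\tn{\bs^O}\le M\beta\beta^O .
\]
This proves \eqref{eq:local}. The last assertion of the theorem follows from \eqref{eq:zj} and the inequality $\beta_j^2\le\|z_j\|_{a,\omega_j}^2+c_\chi^24^{-\Lambda}\eta_j^2$. \qed

\section{The HDG reconstruction -- proof of Theorem \ref{th:hdg}}\label{app:E}

\emph{Orthogonality.} Let $w_h\in V_h^p$. On each element, $\bp=\nu\nabla w_h$ has degree at most $p-1$. Integration by parts, \eqref{eq:moments} and \eqref{eq:hdg1} give
\[
(\nabla\uh,\bp)_K=-(u_h,\nabla\cdot\bp)_K+\langle\widehat u_h,\bp\cdot\bn\rangle_{\partial K}=-(\q_h,\nabla w_h)_K .
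\]
Sum over the elements and use \eqref{eq:hdg2}. The terms on interior facets cancel, and $w_h$ vanishes on $\GD$. Therefore $a(\uh,w_h)=(f,w_h)-\langle\gN,w_h\rangle_{\GN}=F(w_h)$. The adjoint problem is identical, so \eqref{eq:orth} holds with $k=p$.

In view of Theorem \ref{th:main}, it remains to show that
\begin{equation}\label{eq:hdgerr}
\|u-\uh\|_a\le C\big(\tn{\q-\q_h}+\osc\big).
\end{equation}
Write $\epsilon_K=\|\q-\q_h\|_K$.

\emph{Step 1: the gradient of $u_h^*$.} By definition, $\|\q_h+\nu\nabla u_h^*\|_K$ is the distance from $\q_h$ to $\nabla\PP^{p+1}(K)$. This space is the kernel of the curl in $[\PP^p(K)]^d$. By equivalence of norms and scaling, the distance is at most $Ch_K\|\nabla\times\q_h\|_K$.

Since $\nabla\times\q=0$ in $K$, we may test $\nabla\times(\q_h-\q)$ with $\nabla\times\q_h$ times the element bubble. Integration by parts and an inverse inequality give $h_K\|\nabla\times\q_h\|_K\le C\epsilon_K$. Hence
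\begin{equation}\label{eq:E1}
\|\q_h+\nu\nabla u_h^*\|_K+\|\nabla(u-u_h^*)\|_K\le C\epsilon_K .
\end{equation}

\emph{Step 2: the moments of $u_h^*$.} Put $y=\Pi_K^{p-1}(u_h-u_h^*)$, which has mean zero. On each facet of $K$, put $y_\partial=\Pi_\gamma^{p-1}(\widehat u_h-u_h^*|_K)$. For $\bp$ in the Raviart--Thomas space $[\PP^{p-1}]^d+\bm x\PP^{p-1}\subset[\PP^p]^d$, equation \eqref{eq:hdg1} and integration by parts give
\[
\langle y_\partial-y,\bp\cdot\bn\rangle_{\partial K}+(\nabla y,\bp)_K=-(\nu^{-1}\q_h+\nabla u_h^*,\bp)_K .
\]
The degrees of freedom of this space allow us to choose $\bp\cdot\bn=h_K^{-1}(y_\partial-y)$ on $\partial K$ and $\Pi_K^{p-2}\bp=\nabla y$. The left-hand side then equals
\[
Y^2:=h_K^{-1}\|y_\partial-y\|_{\partial K}^2+\|\nabla y\|_K^2,
\]
and scaling gives $\|\bp\|_K\le CY$. By \eqref{eq:E1}, $Y\le C\epsilon_K$. The Poincar\'e and trace inequalities now yield
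\begin{equation}\label{eq:E2}
h_K^{-1}\|y\|_K+h_K^{-1/2}\|y_\partial\|_{\partial K}\le C\epsilon_K .
\end{equation}

\emph{Step 3: averaging.} On a facet $\gamma$ of $K$,
\[
u-u_h^*|_K=(I-\Pi_\gamma^0)(u-u_h^*|_K)+\Pi_\gamma^0y_\partial+\Pi_\gamma^0(u-\widehat u_h).
\]
By \eqref{eq:E1} and \eqref{eq:E2}, the first two terms have $\LL^2(\gamma)$ norm at most $Ch_K^{1/2}\epsilon_K$. The last term is the same on both sides of an interior facet, and it vanishes on $\GD$. Let $J_\gamma$ be the jump of $u_h^*$ on interior facets, and let $J_\gamma=u_h^*-I_hg$ on Dirichlet facets. Using the trace inequality for $g-I_hg$, we obtain
\[
\sum_\gamma h_\gamma^{-1}\|J_\gamma\|_\gamma^2\le C\Big(\sum_K\epsilon_K^2+\osc^2\Big),
\]
where $h_\gamma$ is the diameter of $\gamma$. The standard averaging estimate \cite{KP} states that the difference $D$ between $u_h^*$ and its nodal average, with the Dirichlet values imposed, satisfies
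\[
\sum_K\big(\|\nabla D\|_K^2+h_K^{-2}\|D\|_K^2\big)\le C\sum_\gamma h_\gamma^{-1}\|J_\gamma\|_\gamma^2 .
\]
Since $u_h^*-u_h^c=D-(g-I_hg)$, it follows that
\begin{equation}\label{eq:E3}
\sum_K\big(\|\nabla(u_h^*-u_h^c)\|_K^2+h_K^{-2}\|u_h^*-u_h^c\|_K^2\big)\le C\Big(\sum_K\epsilon_K^2+\osc^2\Big).
\end{equation}

\emph{Step 4: the bubbles.} On each element, $b_h$ depends linearly on the moments it has to correct, through an affine-invariant construction. Scaling gives
\[
\|\nabla b_h\|_K\le Ch_K^{-1/2}\sum_{\gamma\subset\partial K}\|\Pi_\gamma^{p-1}(\widehat u_h-u_h^c)\|_\gamma+Ch_K^{-1}\|\Pi_K^{p-2}(u_h-u_h^c)\|_K .
\]
Add and subtract $u_h^*$ in both terms, and use \eqref{eq:E2}, \eqref{eq:E3} and the trace inequality. This bounds $\|\nabla b_h\|^2$ by the right-hand side of \eqref{eq:E3}.

Finally, $u-\uh=(u-u_h^*)+(u_h^*-u_h^c)-b_h$, and Steps 1, 3 and 4 bound the three terms. This proves \eqref{eq:hdgerr}, and \eqref{eq:hdggap} follows from \eqref{eq:gain}. \qed

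\end{document}
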